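\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{On the base of the exponent for Ramsey numbers\\ of bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $c(\Delta)$ be the least constant such that every graph with $n$ vertices and maximum degree at most $\Delta$ has Ramsey number at most $c(\Delta)n$. Conlon, Fox and Sudakov proved that $c(\Delta)\le 2^{O(\Delta\log\Delta)}$, and Dragani\'c and Sudakov recently obtained $c(\Delta)\le 2^{16\Delta}$. We show that $c(\Delta)\le 2^{4\Delta+10}\Delta$, which is roughly the square of the Erd\H{o}s--Szekeres bound for $K_{\Delta+1}$. The proof works for any number of colors. It rests on the fact that an $N$-vertex graph which avoids a fixed graph of maximum degree $\Delta$ has $O(N^{\Delta})$ cliques, where the exponent is best possible.

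In the other direction, we show that $c(\Delta)\ge(\sqrt2+\epsilon)^{\Delta}$ for some $\epsilon>0$ and all large $\Delta$, which is exponentially more than the usual random coloring gives.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(H)$ of a graph $H$ is the least $N$ for which a monochromatic copy of $H$ appears in every red-blue coloring of the edges of $K_N$. For cliques, Erd\H{o}s and Szekeres \cite{ES} showed that $r(K_t)\le 4^t$, and Erd\H{o}s \cite{E} showed that $r(K_t)=\Omega(t2^{t/2})$. The base $4$ was first lowered by Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}.

Sparse graphs have far smaller Ramsey numbers. Answering a question of Burr and Erd\H{o}s \cite{BE}, Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved that $r(H)\le c(\Delta)n$ whenever $H$ has $n$ vertices and maximum degree at most $\Delta$. We write $c(\Delta)$ for the least constant with this property. The original bound on $c(\Delta)$ was of tower type. It was reduced to a double exponential by Eaton \cite{Ea}, to $2^{O(\Delta\log^2\Delta)}$ by Graham, R\"odl and Ruci\'nski \cite{GRR}, and to $2^{O(\Delta\log\Delta)}$ by Conlon, Fox and Sudakov \cite{CFS}. Very recently, Dragani\'c and Sudakov \cite{DS} removed the last logarithm by proving that
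\begin{equation}\label{eq:DS}
c(\Delta)\le 2\,r(K_{4\Delta})^2\le 2^{16\Delta}.
\end{equation}
The clique $K_{\Delta+1}$ shows that $c(\Delta)=\Omega(2^{\Delta/2})$. So the growth is exponential, and the remaining question is the base, which these results place between $\sqrt2$ and $2^{16}$. Our main theorem lowers the upper estimate to $16$.

\begin{theorem}\label{thm:main}
Every graph $H$ with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$, satisfies
\[r(H)\le 2^{4\Delta+10}\Delta\, n.\]
\end{theorem}

Since $r(K_{4\Delta})^2=\Omega(\Delta^2 2^{4\Delta})$, no upper bound on the Ramsey numbers of cliques could make \eqref{eq:DS} as strong as this for large $\Delta$. Theorem \ref{thm:main} is the case $k=2$, $p_1=p_2=1/2$ of the following statement.

\begin{theorem}\label{thm:general}
Let $k\ge2$, let $p_1,\dots,p_k$ be positive reals with sum $1$, and let $1\le\Delta_1,\dots,\Delta_k\le\Delta$ be integers. If
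\[N\ge 256k^2\Delta\, n\prod_{j=1}^k p_j^{-2\Delta_j},\]
then every $k$-edge-coloring of $K_N$ has a color $j$ which contains all graphs with at most $n$ vertices and maximum degree at most $\Delta_j$.
\end{theorem}

The Erd\H{o}s--Szekeres argument bounds the Ramsey number of the cliques $K_{\Delta_1+1},\dots,K_{\Delta_k+1}$ by $\prod_j p_j^{-\Delta_j}$. Thus passing from cliques to arbitrary graphs with the same maximum degrees costs essentially a square. For $k$ colors and equal degrees, the exponential factor is $k^{2k\Delta}$, compared with $k^{8k\Delta}$ in \cite{DS}. Taking $k=2$ and $p_1=1/m$ gives $r(H,K_m)=O(m^{2\Delta+2})$ for each fixed $H$ of maximum degree $\Delta$. The exponent in \cite{DS} is $8\Delta-2$.

We also raise the lower estimate for the base. Graham, R\"odl and Ruci\'nski \cite{GRR} showed that an exponential factor is necessary even when $n$ is much larger than $\Delta$. However, we know of no earlier lower bound on $c(\Delta)$ with a base larger than $\sqrt2$.

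\begin{theorem}\label{thm:lower}
There is a constant $\epsilon>0$ such that, for all sufficiently large $\Delta$ and all $n$ sufficiently large in terms of $\Delta$, some graph $H$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[r(H)\ge(\sqrt2+\epsilon)^{\Delta}n.\]
\end{theorem}

Our upper bounds follow the approach of Dragani\'c and Sudakov, who discovered that a graph with many cliques contains all bounded-degree graphs of a suitable order. In particular, they showed that an $N$-vertex graph with no copy of a fixed graph of maximum degree $\Delta$ has $O(N^{2\Delta})$ cliques of order $4\Delta$. We determine the best exponent for the total number of cliques. An \emph{ordered $t$-clique} is a sequence of $t$ pairwise adjacent vertices. Let $\kappa_t(G)$ be the number of these in $G$, with $\kappa_0(G)=1$.

\begin{theorem}\label{thm:cliques}
Let $N\ge n\ge 1$ and $\Delta\ge1$. Let $H$ be a graph with at most $n$ vertices and maximum degree at most $\Delta$. If $G$ has at most $N$ vertices and contains no copy of $H$, then
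\[\sum_{t\ge0}\frac{\kappa_t(G)}{(4n)^t}\le\Big(\frac{4\Delta N}{n}\Big)^{\Delta}.\]
\end{theorem}

For fixed $H$, it follows that $G$ has $O(N^\Delta)$ cliques. This exponent is attained when $H=K_{\Delta+1}$ and $G$ is a balanced complete $\Delta$-partite graph.

Theorems \ref{thm:cliques} and \ref{thm:general} are proved in Section \ref{sec:upper}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}. We finish with a further application and some open problems. We write $\ln$ for the natural logarithm and $\log$ for the logarithm to base $2$. The factors in front of the exponentials have not been optimized.

\section{The upper bound}\label{sec:upper}

For a set $S$ of vertices in a graph $G$, let $\Gamma(S)$ be the set of vertices adjacent to every member of $S$. In particular, $\Gamma(\emptyset)=V(G)$.

It will help to recall first how the proof in \cite{DS} goes. One fixes an ordered clique $(w_1,\dots,w_t)$ and embeds $H$ in rounds, which we number $t,t-1,\dots,1$. In round $i$, the candidates for a vertex $v$ of $H$ are the common neighbors of $w_1,\dots,w_{i-1}$ and of the images of the neighbors of $v$ embedded in earlier rounds. The vertex $w_i$ is always a candidate. Among the vertices with at least $2n$ candidates, a maximal independent set is embedded.

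If $v$ is never embedded, then in all but $\Delta$ rounds $w_i$ lies in a small set determined by $w_1,\dots,w_{i-1}$ and the images of the neighbors of $v$. This can happen for only few cliques. The count involves one factor $N^\Delta$ for these images, and a second factor $N^\Delta$ for the vertices $w_i$ in the exceptional rounds.

We make two changes. First, in each round we give priority to the vertices with the most candidates. If $v$ is passed over, then one of its neighbors had at least as many candidates as $v$. With suitable weights, the freedom in embedding that neighbor cancels the number of choices for $w_i$, and the second factor $N^\Delta$ disappears. Second, we count monochromatic cliques of all orders along the Erd\H{o}s--Szekeres process, rather than sampling cliques of one fixed order.

Until Theorem \ref{thm:cliques} is proved, fix $G$, $n$, $\Delta$ and an integer $t\ge1$. The next definition describes what can happen to the neighbors of a single vertex.

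\begin{definition}
A \emph{record} of length $s$, where $0\le s\le\Delta$, is a sequence
\[R=\big((y_1,i_1),\dots,(y_s,i_s)\big)\]
with $y_j\in V(G)$ and integers $t\ge i_1\ge\dots\ge i_s\ge1$. We call $i_j$ the \emph{round} of the $j$th entry. Given an ordered clique $W=(w_1,\dots,w_t)$, put
\[A_i(R)=\Gamma\big(\{w_1,\dots,w_{i-1}\}\cup\{y_j:i_j>i\}\big).\]
The record is \emph{fatal} for $W$ if, for every $1\le i\le t$,
\begin{itemize}
\item $w_i\in A_i(R)$, and
\item if $|A_i(R)|\ge2n$, then some entry of $R$ has round $i$.
\end{itemize}
The \emph{width} $b_j(R)$ of the $j$th entry is $\max(2n,|A_{i_j}(R)|)$ if no earlier entry has the same round, and is $2n$ otherwise.
\end{definition}

For fixed $W$, the width of the $j$th entry is determined by $i_j$ and the first $j-1$ entries. We define the \emph{risk} of a record $R$ of length $s$ by
\[\rho_W(R)=\sum_{R'}\ \prod_{j>s}\frac{2\Delta}{b_j(R')}.\]
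Here $R'$ runs over the fatal records which begin with $R$, and $j$ runs over the remaining entries of $R'$. A fatal record has risk at least $1$, because of the term $R'=R$.

\begin{lemma}\label{lem:embed}
If $\rho_W(\emptyset)<1$ for some ordered $t$-clique $W$, then $G$ contains every graph $H$ with at most $n$ vertices and maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
We embed $H$ in rounds $i=t,t-1,\dots,1$. Each unembedded vertex $v$ has a record $R_v$, which lists in order the images of its embedded neighbors together with the rounds in which they were embedded. We keep $\rho_W(R_v)<1$ for every unembedded $v$. This holds at the start by assumption.

At the beginning of round $i$, put $a(v)=|A_i(R_v)|$. The set $A_i(R_v)$ does not change from this time on. Go through the unembedded vertices $u$ with $a(u)\ge2n$ in non-increasing order of $a(u)$. If a neighbor of $u$ has already been embedded in this round, skip $u$. Otherwise, embed $u$ at an unused vertex $y\in A_i(R_u)$. We must show that $y$ can be chosen so that all risks stay below $1$.

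Let $v$ be an unembedded neighbor of $u$. The record $R_v$ has length less than $\Delta$. Write $R_v^y$ for the record obtained by appending $(y,i)$. The width $b$ of the new entry does not depend on $y$, and we claim that
\[b\le a(u).\]
This is clear if $b=2n$. If $b>2n$, then $b=a(v)$ and no neighbor of $v$ has yet been embedded in this round. Had $v$ been examined before $u$, it would therefore have been embedded. So $v$ comes after $u$ in the order, and $a(v)\le a(u)$.

By the definition of risk,
\[1>\rho_W(R_v)\ge\frac{2\Delta}{b}\sum_{y\in V(G)}\rho_W(R_v^y).\]
Hence at most $b/(2\Delta)\le a(u)/(2\Delta)$ vertices $y$ have $\rho_W(R_v^y)\ge1$. The neighbors of $u$ together rule out at most $a(u)/2$ vertices, and fewer than $n\le a(u)/2$ vertices have been used. A suitable $y$ therefore exists.

Suppose that some vertex $v$ is still unembedded after round $1$. Every image chosen in a round $i'>i$ is adjacent to $w_i$, and so are $w_1,\dots,w_{i-1}$. Thus $w_i\in A_i(R_v)$ for all $i$. If $|A_i(R_v)|\ge2n$, then $v$ was skipped in round $i$, so $R_v$ has an entry with round $i$. This means that $R_v$ is fatal, which contradicts $\rho_W(R_v)<1$.

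So all vertices receive distinct images. Adjacent vertices of $H$ are embedded in different rounds, and the later image is chosen in the neighborhood of the earlier one. We have found a copy of $H$.
\end{proof}

The widths were chosen to make the following estimate work.

\begin{lemma}\label{lem:count}
For every record $R$ of length $s$,
\[\sum_W\ \prod_{j=1}^s\frac1{b_j(R)}\le(2n)^{t-s},\]
where the sum is over the ordered $t$-cliques $W$ for which $R$ is fatal.
\end{lemma}

\begin{proof}
Let $s_i$ be the number of entries with round $i$, and suppose that $R$ is fatal for $W$. The widths of the entries with round $i$ have product at least $|A_i(R)|(2n)^{s_i-1}$. For $s_i\ge1$, this follows from the definition of width. For $s_i=0$, it holds because $|A_i(R)|<2n$. Multiplying over all $i$ gives
\[\prod_{j=1}^s\frac1{b_j(R)}\le(2n)^{t-s}\prod_{i=1}^t\frac1{|A_i(R)|}.\]
As $R$ is fixed, $A_i(R)$ depends only on $w_1,\dots,w_{i-1}$. Consider the random process which, for $i=1,\dots,t$, picks $w_i$ uniformly from $A_i(R)$, stopping if this set is empty. The product on the right is the probability that the process produces $W$. These probabilities sum to at most $1$.
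\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
Let $t\ge1$. By Lemma \ref{lem:embed}, every ordered $t$-clique $W$ has $\rho_W(\emptyset)\ge1$. There are at most $\binom{t+s-1}{s}N^s$ records of length $s$. Writing $z=\Delta N/n\ge1$, we get from Lemma \ref{lem:count} that
\[\kappa_t(G)\le\sum_W\rho_W(\emptyset)\le(2n)^t\sum_{s=0}^{\Delta}\binom{t+s-1}{s}z^s.\]
Since $\sum_{t\ge1}\binom{t+s-1}{s}2^{-t}=2^s$, it follows that
\[\sum_{t\ge0}\frac{\kappa_t(G)}{(4n)^t}\le1+\sum_{s=0}^{\Delta}(2z)^s\le2(2z)^\Delta\le(4z)^\Delta.\qedhere\]
\end{proof}

We now turn to colorings. Fix a $k$-edge-coloring of $K_N$, where $k\ge 2$, and positive reals $p_1,\dots,p_k$ with sum $1$. Let $G_j$ be the graph of color $j$, and let $\Gamma_j(v)$ be the neighborhood of $v$ in $G_j$. For a vertex set $U$, put
\[f_j(U)=\sum_{t\ge0}\frac{\kappa_t(G_j[U])}{(4n)^t},\qquad \Phi(U)=\sum_{j=1}^k\ln(1/p_j)\ln f_j(U).\]
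Each $f_j$ is increasing in $U$ and is at least $1$. Splitting the ordered cliques according to their first vertex gives
\begin{equation}\label{eq:rec}
f_j(U)=1+\frac1{4n}\sum_{v\in U}f_j(\Gamma_j(v)\cap U).
\end{equation}

Feige, Kenyon and Kogan \cite{FKK} proved that every two-coloring of $K_N$ has at least $N^{(1/4-o(1))\log N}$ monochromatic cliques. The next lemma is a weighted multicolor form of their bound.

\begin{lemma}\label{lem:ES}
Every vertex set $U$ satisfies $\Phi(U)\ge\frac12x(U)^2$, where
\[x(U)=\max\Big(0,\ \ln\frac{|U|+1}{8kn}\Big).\]
\end{lemma}

\begin{proof}
We use induction on $|U|$. We may assume that $x=x(U)>0$, so $U$ is nonempty. For each $v\in U$, the $k$ numbers $|\Gamma_j(v)\cap U|+1$ sum to $|U|-1+k\ge|U|+1$. Hence there is a color $j$ with
\[|\Gamma_j(v)\cap U|+1\ge p_j(|U|+1).\]
Fix a color $j$ for which this holds for at least $|U|/k$ vertices. Among these vertices, choose $v$ so that the set $U'=\Gamma_j(v)\cap U$ has the least value of $f_j$. By \eqref{eq:rec},
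\[f_j(U)\ge\frac{|U|}{4kn}f_j(U')\ge e^xf_j(U').\]
Put $c=\ln(1/p_j)$. Then $x(U')\ge x-c$, and $f_i(U)\ge f_i(U')$ for all other colors $i$. Therefore
\[\Phi(U)\ge cx+\Phi(U')\ge cx+\tfrac12\max(0,x-c)^2\ge\tfrac12x^2.\qedhere\]
\end{proof}

Comparing the two clique counts gives the Ramsey bound.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put
\[S=\sum_{j=1}^k\Delta_j\ln(1/p_j),\qquad T=\ln(32k\Delta),\qquad x=\ln\frac N{8kn}.\]
The assumption on $N$ says that $x\ge2S+T$. Suppose that each color $j$ misses some graph with at most $n$ vertices and maximum degree at most $\Delta_j$. By Theorem \ref{thm:cliques}, the whole vertex set $V$ satisfies
\[\ln f_j(V)\le\Delta_j\ln(4\Delta N/n)=\Delta_j(x+T)\]
for every $j$. Lemma \ref{lem:ES} now gives $x^2\le2\Phi(V)\le2S(x+T)$. This is impossible, since $x(x-2S)\ge xT>2ST$.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. As in \cite{GRR}, the coloring is a blow-up of a small coloring, and most of $H$ is a random graph. We add a clique to $H$, so that the two colors can fail for different reasons. Red will not contain the clique, and blue will not contain the random graph.

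For the small coloring, we use the idea of Ma, Shen and Xie \cite{MSX} that a geometric random graph can have fewer cliques than a binomial random graph of the same density. A Gaussian form of this idea appears in \cite{HMS}. The geometry creates extra cliques in the other color, but we will see that it does not help that color to contain a sparse random graph.

Let $\mu$ be a probability measure on the vertices of a graph $G$. Write $h(\mu)=-\sum_v\mu(v)\ln\mu(v)$ for its entropy, and $p(\mu)$ for the probability that two independent samples from $\mu$ are adjacent. Call $\mu$ \emph{spread} if $\mu(v)\le\Delta^{-12}$ for all $v$.

\begin{lemma}\label{lem:host}
There are constants $\beta\in(\ln2,1)$ and $\delta>0$ such that, for all sufficiently large $\Delta$, there is a $K_\Delta$-free graph $G$ on $M=\lfloor e^{\beta\Delta/2}\rfloor$ vertices in which every spread measure $\mu$ satisfies
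\[(1-p(\mu))^{\Delta/2}\le e^{-h(\mu)-\delta\Delta}.\]
\end{lemma}

We use two standard facts about a $D\times L$ matrix $X$ with independent standard normal entries (see \cite{V}). First, the expected operator norm of $X$ is at most $\sqrt D+\sqrt L$. Second, if a closed set $\mathcal A$ contains $X$ with probability at least $1/2$, then the Frobenius distance from $X$ to $\mathcal A$ exceeds $r\ge 0$ with probability at most $e^{-r^2/2}$. The second fact follows from the Gaussian isoperimetric inequality.

\begin{proof}[Proof of Lemma \ref{lem:host}]
There are four steps.

\medskip\noindent\textbf{Step 1: the construction.}
For small $\eta>0$, let
\[g(s)=\min\Big(1,\ \tfrac12e^{-0.46\eta^2-\eta s}\Big).\]
This function is $\eta$-Lipschitz. Let $q=\mathbb E g(\xi)$, where $\xi$ is standard normal. Without the truncation at $1$, the expectation would be $\frac12e^{0.04\eta^2}$. The truncation acts only when $\xi<-(\ln2)/\eta$, so it changes the expectation by $O(\eta^4)$. Thus
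\[-\ln(1-q)=\ln2+0.04\eta^2+O(\eta^4).\]
Put $\beta=\ln2+0.03\eta^2$, and fix $\eta$ so small that $q\le2/3$, $\beta<1$ and $\beta<-\ln(1-q)$. Define $\delta>0$ by $-\ln(1-q)=\beta+4\delta$, and put $\theta=\delta/6$. From now on, asymptotic notation refers to $\Delta\to\infty$.

Let $D=\lceil9\eta^2\Delta^2\rceil$ and $a=\eta/\sqrt D$, so that $a\le1/(3\Delta)$ and $a\Delta\to1/3$. Give each of the $M$ vertices $v$ an independent standard Gaussian vector $x_v\in\mathbb R^D$. Given these vectors, join each pair $uv$ independently with probability $g(\langle x_u,x_v\rangle/\sqrt D)$.

\medskip\noindent\textbf{Step 2: there is no $K_\Delta$.}
Let $\xi_1,\dots,\xi_\Delta$ be independent standard normal variables, and let $J$ be the all-ones matrix of order $\Delta$. Then
\begin{align*}
\mathbb E\exp\Big(-a\sum_{i<j}\xi_i\xi_j\Big)&=\det\big(I+a(J-I)\big)^{-1/2}\\
&=\big((1-a)^{\Delta-1}(1+(\Delta-1)a)\big)^{-1/2},
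\end{align*}
which tends to $\exp\big(\frac12(\frac13-\ln\frac43)\big)$. Apply this in each of the $D$ coordinates, and note that $9(\frac13-\ln\frac43)<0.42$. For large $\Delta$, a given set of $\Delta$ vertices is therefore a clique with probability at most
\[\Big(\tfrac12e^{-0.46\eta^2}\Big)^{\binom\Delta2}e^{0.42\eta^2\Delta^2/2}=e^{-(\ln2+0.04\eta^2-o(1))\Delta^2/2}.\]
There are at most $M^\Delta\le e^{\beta\Delta^2/2}$ such sets. So $G$ is $K_\Delta$-free with probability $1-o(1)$.

\medskip\noindent\textbf{Step 3: few sequences are sparse.}
Let $L=\Delta^4$. The \emph{density} of a sequence $(v_1,\dots,v_L)$ of vertices is the fraction of pairs $(i,j)\in[L]^2$ for which $v_iv_j$ is an edge. For an integer $0\le\lambda\le\Delta$, call a sequence of $L$ distinct vertices \emph{$\lambda$-sparse} if its density is less than
\[q-\frac{2\lambda}{3\Delta}-\theta.\]
We claim that each fixed sequence is $\lambda$-sparse with probability at most $2e^{-\lambda L}$.

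Let $X$ be the $D\times L$ matrix whose columns are the vectors of the sequence. For a matrix $Y$ with columns $y_1,\dots,y_L$, put
\[\psi(Y)=L^{-2}\sum_{i\ne j}g\big(\langle y_i,y_j\rangle/\sqrt D\big).\]
By the central limit theorem, $\mathbb E\psi(X)=q+o(1)$. Terms with disjoint pairs of indices are independent, so the variance of $\psi(X)$ is $O(1/L)$. Let $\mathcal A$ be the set of matrices $Y$ with $\psi(Y)\ge q-\theta/3$ and operator norm at most $8\sqrt L$. Since $D\le L$, the inequalities of Chebyshev and Markov show that $\mathbb P(X\in\mathcal A)\ge1/2$.

Hence, with probability at least $1-e^{-\lambda L}$, we can write $X=Y+Z$ with $Y\in\mathcal A$ and $\|Z\|_F^2\le2\lambda L$. The columns $y_i$ and $z_i$ of these matrices satisfy
\[\sum_{i,j}|\langle y_i,z_j\rangle|\le L\|Y^{T}Z\|_F\le8\sqrt{2\lambda}\,L^2,\qquad
\sum_{i,j}|\langle z_i,z_j\rangle|\le L\|Z\|_F^2\le2\lambda L^2.\]
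As $g$ is $\eta$-Lipschitz and $\lambda\le\Delta$, we obtain
\[\psi(X)\ge\psi(Y)-a\big(2\lambda+16\sqrt{2\lambda}\big)\ge q-\frac{2\lambda}{3\Delta}-\frac{2\theta}3.\]
Given $X$, the edges are independent and the expected density is $\psi(X)$. By Hoeffding's inequality, the density is below $\psi(X)-\theta/3$ with probability at most $e^{-\theta^2L^2/9}\le e^{-\lambda L}$. This proves the claim.

By Step 2, Markov's inequality and a union bound over $\lambda$, we can now fix a $K_\Delta$-free outcome $G$ in which, for each $0\le\lambda\le\Delta$, the number of $\lambda$-sparse sequences is at most $\Delta^2M^Le^{-\lambda L}$.

\medskip\noindent\textbf{Step 4: from sequences to measures.}
Let $\mu$ be spread, and write $h=h(\mu)$. Sample $v_1,\dots,v_L$ independently from $\mu$. With probability $1-o(1)$, uniformly in $\mu$, the following all hold:
\begin{itemize}
\item the vertices $v_i$ are distinct;
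\item the sequence has density at most $p(\mu)+\theta$;
\item $\prod_i\mu(v_i)\le e^{-L(h-1)}$.
\end{itemize}
The first statement holds because $\mu(v)\le L^{-3}$ for all $v$. The other two follow from Chebyshev's inequality. Indeed, the density has mean at most $p(\mu)$ and variance $O(1/L)$. Also, $-\ln\mu(v_1)$ has mean $h$, and its variance is $O(\Delta^2)$ because it exceeds $\ln M+s$ with probability at most $e^{-s}$.

It follows that at least $\frac12e^{L(h-1)}$ sequences have all three properties. Take $\lambda=\lceil\ln M-h\rceil+2$, which is at most $\Delta$. Then
\[\tfrac12e^{L(h-1)}\ge\tfrac12e^LM^Le^{-\lambda L}>\Delta^2M^Le^{-\lambda L},\]
so one of these sequences is not $\lambda$-sparse. Therefore $p(\mu)\ge q-2\lambda/(3\Delta)-2\theta$.

The function $-\ln(1-s)$ is increasing, and its derivative is at most $3$ for $s\le q$. Using $\lambda\le\beta\Delta/2-h+3$, we conclude that
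\[-\frac\Delta2\ln(1-p(\mu))\ge\frac\Delta2\Big(\beta+4\delta-\frac{2\lambda}\Delta-6\theta\Big)\ge h+\frac32\delta\Delta-3\ge h+\delta\Delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $G$ be given by Lemma \ref{lem:host}. Fix $\gamma>0$ small in terms of $\delta$, and put $\ell=n-\Delta$ and $m=\lceil(1-\gamma)\Delta\ell/2\rceil$.

Choose $m$ pairs from $[\ell]^2$ uniformly and independently. Discard a pair if its two entries are equal, or if one of its entries occurs more than $\Delta$ times in total. The remaining pairs define a graph $F$ on $[\ell]$ of maximum degree at most $\Delta$. The number of times that an entry of a given pair occurs in the other pairs is binomial with mean at most $(1-\gamma)\Delta$. So, for large $\Delta$ and $n$, each pair is discarded with probability at most $\gamma/2$. With probability at least $1/2$, at most $\gamma m$ pairs are discarded.

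For a map $\phi:[\ell]\to V(G)$, let $\mu_\phi(v)=|\phi^{-1}(v)|/\ell$. Suppose that $\mu=\mu_\phi$ is spread. The probability that $\phi$ sends at most $\gamma m$ of the $m$ pairs to edges of $G$ is at most
\[\binom m{\lfloor\gamma m\rfloor}(1-p(\mu))^{(1-\gamma)m}
\le\binom m{\lfloor\gamma m\rfloor}e^{-(1-\gamma)^2\ell(h(\mu)+\delta\Delta)}
\le e^{-\ell h(\mu)-\delta\Delta\ell/2}.\]
The last step uses $h(\mu)\le\Delta/2$, $m\le\Delta\ell$ and the choice of $\gamma$. There are at most $(\ell+1)^M$ possible measures $\mu$, and each arises from at most $e^{\ell h(\mu)}$ maps. The sum of these probabilities therefore tends to $0$ as $n\to\infty$. So we can fix $F$ such that every map $\phi$ with $\mu_\phi$ spread sends some edge of $F$ to an edge of $G$.

Let $H$ be the disjoint union of $F$ and $K_\Delta$. Replace each vertex of $G$ by a part of size $\lfloor\ell\Delta^{-12}\rfloor$. Color an edge red if it joins two parts which are adjacent in $G$, and blue otherwise. There is no red $K_\Delta$, since $G$ is $K_\Delta$-free. A blue copy of $F$ would give a map $\phi$ with $\mu_\phi$ spread which sends no edge of $F$ to an edge of $G$. Hence
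\[r(H)>M\lfloor\ell\Delta^{-12}\rfloor.\]
The theorem follows for any positive $\epsilon<e^{\beta/2}-\sqrt2$.
\end{proof}

\section{Concluding remarks}

The statement one would most like to have is the Erd\H{o}s--Szekeres bound itself, that is, $c(\Delta)\le4^{\Delta+o(\Delta)}$. We have not been able to prove this, and Theorem \ref{thm:main} falls short of it by a square. The exponent in Theorem \ref{thm:cliques} cannot be lowered, but there may be room in Lemma \ref{lem:ES}. For a random two-coloring, with $p_1=p_2=1/2$ and $x(U)$ large, $\Phi(U)$ is about $x(U)^2$. If no two-coloring had a substantially smaller value, our proof would give the base $4$.

Our results also apply to graphs $H$ with $m$ edges and no isolated vertices, for which Dragani\'c and Sudakov \cite{DS} obtained $r(H)\le2^{32\sqrt m}$. Delete vertices of largest degree from $H$ one at a time, and let $d_s$ be the maximum degree after $s$ deletions. Choose $s$ to minimize $u=s+d_s$. Then $m\ge u+(u-1)+\dots+1$, so $u\le\sqrt{2m}$. Put $n=2m$, and suppose that a two-coloring of $K_N$, with $N\ge n$, has no monochromatic $H$. In each color, the common neighborhood of any $s$-clique avoids the graph left after the $s$ deletions. Theorem \ref{thm:cliques}, with $\Delta=d_s+1\le n$, gives
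\[f_j(V)\le N^s\big(s+(4N)^{d_s+1}\big)\le(8N)^{u+1}.\]
The proof of Theorem \ref{thm:general} now applies with $S=2(u+1)\ln2$ and $T=\ln(128n)$, and yields
\[r(H)\le2^{17}m^2\,16^{\sqrt{2m}}.\]
This is again roughly the square of the Erd\H{o}s--Szekeres bound, this time for the clique with $m$ edges.

Finally, Sudakov has conjectured that $r(H)\le2^{O(d)}n$ for all $d$-degenerate graphs $H$ on $n$ vertices. Chen and Lin \cite{CL} recently proved a bound of $2^{O(d^2)}n$. Our argument does not extend to this setting, because the order of embedding is dictated by the host graph, and a vertex may have far more than $d$ neighbors embedded before it. A natural first question is whether an $N$-vertex graph which avoids a fixed $d$-degenerate graph has at most $N^{O(d)}$ cliques when $N$ is large.

\end{document}
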